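# Equivalence of multitape transducers with outputs in an arbitrary group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two programs that consume several input streams can be equivalent even though they read the streams in very different orders. For finite-state programs with invertible statements, equivalence is known to be decidable if there is one stream and the statements generate a group with decidable word problem. It is also decidable for many streams if that group is ordered or linear. This paper proves the common generalization. Two deterministic multitape transducers over any group, with $n$ states between them, are equivalent if they agree on all inputs of length less than $2n$. Hence their equivalence problem is decidable exactly when the word problem of the group is. The proof uses von Neumann rank in place of division rings, and it extends to bounded ambiguity. The result fails for unbounded ambiguity and for general monoids.

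## 1 Introduction

Program transformations often change the order in which inputs are read. Loop fusion and the rescheduling of tasks are familiar cases. The finite-state model of such programs is the multitape automaton of Rabin and Scott [23]. Its equivalence problem remained open for three decades, until Harju and Karhumäki solved it [17]. This paper treats multitape automata that also act on a store, possibly infinite, by invertible statements.

Here are two programs over streams $u$ and $v$. Each input letter selects a statement to be executed.

$$C \;\hat=\; \mathsf{while}\ more(u)\ \mathsf{do}\ S[read(u)]\ \mathsf{od};\ \ \mathsf{while}\ more(v)\ \mathsf{do}\ T[read(v)]\ \mathsf{od}$$

$$C' \;\hat=\; \mathsf{while}\ more(u)\wedge more(v)\ \mathsf{do}\ S[read(u)];\ T[read(v)]\ \mathsf{od};\ \ C$$

They have the same effect on every input and every initial store exactly when each $S[x]$ commutes with each $T[y]$. The inputs $(xx,y)$ already force this condition. So short inputs suffice, although no bounded buffer lets the two programs run side by side.

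The condition is less evident in the next example. Take a directed graph with vertices $1,\dots,k$ and a sink, and let stream $i$ be a list of edges leaving vertex $i$. Define

$$walk(p) \;\hat=\; i:=p;\ \mathsf{while}\ i\ne sink\ \mathsf{do}\ e:=read(i);\ S[e];\ i:=target(e)\ \mathsf{od}$$

$$W \;\hat=\; walk(1);\,walk(2) \qquad\qquad W' \;\hat=\; walk(2);\,walk(1)$$

By the commutation property of Diaconis and Fulton [9], $W$ and $W'$ consume the same tuples of lists. But which walk receives a given list element depends on the data, and so does the rearrangement of statements between the two runs. Equivalence amounts to infinitely many equations among the $S[e]$.

Prior work handles such equations in two situations (Section 7). With one stream, the statements may generate any group with decidable word problem [26]. With several streams, the methods need a division ring or a matrix representation [17, 25].

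Simple stores fall outside both cases. Consider a cursor on a two-way infinite array of three-valued cells, with statements that move the cursor or permute the values of the current cell. These generate the wreath product $S_3\wr\mathbb Z$. It has torsion, so it cannot be ordered. It is not residually finite [16], so it is not linear. It even has infinite systems of equations that are equivalent to no finite subsystem [4].

*First contribution:* We decide equivalence of deterministic multitape transducers over every finitely generated group with decidable word problem (Section 6). The hypothesis is necessary. We know of no earlier decision procedure in this generality.

*Second contribution:* We give a test set that depends on neither the group nor the way the streams are scheduled: the inputs of length less than $2n$, where $n$ counts the states of both transducers. For transducers with at most $a$ and $b$ runs per input, the bound is $(a+b)n$.

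*Third contribution:* We show that decidability is lost if the ambiguity bound is dropped, or if groups are replaced by monoids. We also extend the theorem of Harju and Karhumäki from two-sided to one-sided orders.

Section 2 recalls the one analytic tool we need, and Section 3 outlines the argument. Sections 4–6 give the definitions and results. The appendices contain the proofs.

## 2 Background: synopsis of von Neumann rank

Let $G$ be a group. The **group ring** $\mathbb C[G]$ consists of the finite sums $c=\sum_g c(g)\,g$. The **support** of $c$ is the set of $g$ with $c(g)\ne0$. The Hilbert space $\ell^2(G)$ has orthonormal basis $(\delta_g)_{g\in G}$ and contains $\mathbb C[G]$.

An $r\times s$ matrix $X$ over $\mathbb C[G]$ maps $\ell^2(G)^s$ to $\ell^2(G)^r$ by left multiplication. Let $\Pi$ be the orthogonal projection onto the closure of its image. The image is invariant under right translation by $G$, so $\Pi$ commutes with right translations. The **rank** of $X$ is the real number

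$$\operatorname{rk}X \;\hat=\; \sum_{i=1}^r\langle \Pi e_i,e_i\rangle ,$$

where $e_i$ has $\delta_1$ in coordinate $i$ and zero elsewhere.

For every group, this is a Sylvester matrix rank function (see [20, Chapter 1] and [18]). That is:

- **(R1)** $\operatorname{rk}(0)=0$ and $\operatorname{rk}(1)=1$.
- **(R2)** $\operatorname{rk}(XY)\le\min(\operatorname{rk}X,\operatorname{rk}Y)$.
- **(R3)** $\operatorname{rk}\begin{pmatrix}X&0\\0&Y\end{pmatrix}=\operatorname{rk}X+\operatorname{rk}Y$.
- **(R4)** $\operatorname{rk}\begin{pmatrix}X&Z\\0&Y\end{pmatrix}\ge\operatorname{rk}X+\operatorname{rk}Y$.

We use the following consequences without comment. A matrix with $s$ columns has rank at most $s$. Permuting rows or columns preserves rank, and deleting them does not increase it. The rank of a block triangular matrix, upper or lower, is at least the sum of the ranks of its diagonal blocks.

Ranks need not be integers. If $s$ has order two, then $(1+s)/2$ is a projection, so $\operatorname{rk}(1+s)=1/2$. If $s_1,\dots,s_m$ generate a copy of $(\mathbb Z/2)^m$, then likewise

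$$\operatorname{rk}\big((1+s_1)\cdots(1+s_m)\big)=2^{-m}. \tag{1}$$

## 3 Overview of the argument

Suppose two deterministic transducers first disagree on an input of length $\ell$. For each input $t$, let $c_t\in\mathbb C[G]$ be the difference of their outputs. It is $0$, or $\pm g$, or $g-h$ with $g\neq h$.

For weighted automata over a field, the classical argument cuts the runs of length $\ell$ at each of the $\ell+1$ possible times. This gives a triangular matrix with $\ell+1$ nonzero diagonal entries. The matrix factors through the $n$ states, so $\ell+1\le n$. The argument never matches a step of one automaton with a step of the other, which makes it suitable for programs like $W$ and $W'$.

Over $\mathbb C[G]$ the same argument gives $(\ell+1)\gamma\le n$, where $\gamma$ is the rank of a diagonal entry. By (1), a nonzero entry can have tiny rank, so this alone bounds nothing. A single nonzero $c_t$ behaves well: it has at most two terms, and that forces rank at least $1/2$. The difficulty is that a diagonal entry combines the contributions of exponentially many inputs.

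We keep these contributions apart by letting the inputs act on a large ordered set. The action preserves the order and separates the inputs of length $\ell$. Each diagonal entry then becomes a large matrix that is in echelon form, apart from a negligible fraction of its rows. Every pivot is a single $c_t$. The rank per row is therefore at least $1/2$ in the limit, and $\ell+1\le2n$ follows.

## 4 Multitape transducers

Fix disjoint finite nonempty alphabets $\Sigma_1,\dots,\Sigma_k$, with union $\Sigma$. An **input** is an element of the monoid $M=\Sigma_1^*\times\dots\times\Sigma_k^*$. Its **length** $|t|$ is the sum of the lengths of its components. A letter of $\Sigma_i$ is identified with the input that has this letter on tape $i$ and is empty elsewhere.

A **transducer** over a group or monoid $G$ has a finite set of states and finite sets of

- **entries** $(g,q)$,
- **transitions** $(p,x,g,q)$, and
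- **exits** $(q,g)$,

where $p,q$ are states, $x\in\Sigma$ and $g\in G$. A **run** consists of an entry, a possibly empty sequence of transitions, and an exit, with matching states. Its input is the product of its letters in $M$. Its output is the product of its labels in $G$, in order. In decision problems, labels are given as words over a fixed finite generating set.

Write $[\![A]\!](t)\in\mathbb C[G]$ for the sum of the outputs of all runs of $A$ on input $t$. There are finitely many such runs, since each has $|t|$ transitions. Transducers $A$ and $B$ **agree** on $t$ if $[\![A]\!](t)=[\![B]\!](t)$. They are **equivalent** if they agree on every input. Thus outputs are compared with their multiplicities.

A transducer is **$a$-ambiguous**, for $a\ge1$, if it has at most $a$ runs on each input. It is **unambiguous** if $a=1$. For unambiguous transducers, equivalence means computing the same partial function from $M$ to $G$.

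A transducer is **deterministic** if it has one entry, each state has at most one exit, and the transitions from each state read distinct letters of a single tape. Deterministic transducers are unambiguous. End markers, as needed for the test $more$, can be treated as ordinary letters, with the control recording which tapes have ended.

Given $A$ and $B$, let $Q$ be the disjoint union of their state sets and let $n=|Q|$. Define a row $\alpha$, matrices $T_x$, and a column $\beta$, all indexed by $Q$ and with entries in $\mathbb C[G]$:

- $\alpha[q]$ is the sum of the labels of the entries at $q$, negated if $q$ is a state of $B$.
- $T_x[p,q]$ is the sum of the labels of the transitions from $p$ to $q$ that read $x$.
- $\beta[q]$ is the sum of the labels of the exits at $q$.

The **difference** at $t$ is $c_t\;\hat=\;[\![A]\!](t)-[\![B]\!](t)$. Expanding the matrix products gives

$$c_t=\sum_{x_1\cdots x_j=t}\alpha\,T_{x_1}\cdots T_{x_j}\,\beta , \tag{2}$$

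where $j=|t|$ and the sum is over the sequences of letters whose product in $M$ is $t$.

## 5 An ordered action of the inputs

Fix $\ell\ge0$ and let $L=\max(\ell,1)$. Assign pairwise distinct powers of two, $w(x,r)\ge 1$, to the pairs $(x,r)\in\Sigma\times\mathbb Z/L$.

A **point** is a tuple $v=(h_1,\dots,h_k,z)\in\mathbb Z^{k+1}$. Think of $h_i$ as the position of head $i$, and of $z$ as a checksum. Points are ordered lexicographically, with $z$ least significant. A letter $x\in\Sigma_i$ acts by

$$(h_1,\dots,h_k,z)\cdot x\;\hat=\;\big(h_1,\dots,h_i+1,\dots,h_k,\ z+w(x,\,h_i\bmod L)\big).$$

Letters on different tapes act by commuting maps, so this defines a right action of $M$.

**Lemma 1 (ordered action).** *Let $K=\ell\cdot\max w$.*

*(a) If $v<v'$ then $v\cdot t<v'\cdot t$, for every input $t$.*

*(b) If $t\ne t'$ and $|t|=|t'|=\ell$, then $v\cdot t\ne v\cdot t'$, for every point $v$.*

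*(c) If $|t|=\ell$, every coordinate of $v\cdot t-v$ lies between $0$ and $K$.*

Let $N>K$ be a multiple of $L$, and let $\Omega=\{0,\dots,N-1\}^{k+1}$. The action commutes with translation by $N\mathbb Z^{k+1}$, so it induces an action modulo $N$. Define the $\Omega\times\Omega$ matrix $P_t$ by

$$P_t[v,v']=\begin{cases}1&\text{if } v\cdot t\equiv v'\pmod N,\\ 0&\text{otherwise.}\end{cases}$$

Then $P_{tt'}=P_tP_{t'}$, and the empty input gives the identity matrix.

**Lemma 2 (echelon form).** *Let $S$ be a nonempty set of inputs of length $\ell$. For each $t\in S$, let $d_t\in\mathbb C[G]$ have rank at least $\gamma$. Then*

$$\operatorname{rk}\sum_{t\in S}d_tP_t\ \ge\ \gamma\,(N-K)^{k+1}.$$

The bound does not depend on the size of $S$. Both lemmas are proved in Appendix A.

## 6 Deciding equivalence

**Theorem 3 (test set).** *Let $G$ be any group. Let $A$ be an $a$-ambiguous and $B$ a $b$-ambiguous transducer over $G$, on any number of tapes, with $n$ states in total. If they agree on all inputs of length less than $(a+b)n$, they are equivalent.*

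*In particular, length less than $2n$ suffices for unambiguous transducers. If in addition $G$ is torsion-free, length less than $n$ suffices.*

Linear length is necessary, even without outputs. A chain of $n-1$ states that accepts only $x^{n-2}$ first differs from a one-state automaton with no exits at length $n-2$.

The programs $W$ and $W'$ of Section 1 have $2k+1$ states each. So in every group, the equations that express their equivalence follow from those given by inputs of length less than $8k+4$.

**Corollary 4 (decidability).** *Let $G$ be a finitely generated group, or a finitely generated monoid that embeds in a group. The number of tapes is part of the input.*

*(a) Equivalence of deterministic, or unambiguous, transducers over $G$ is decidable if and only if the word problem of $G$ is decidable.*

*(b) The same holds for transducers supplied with bounds on their ambiguity.*

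*(c) If the word problem of $G$ is in coNP, so is equivalence of deterministic transducers over $G$.*

For a monoid, nothing is assumed about the word problem of the ambient group. The ranks occur only in the proof and are never computed.

The next result shows that the two hypotheses cannot simply be dropped, even with one tape.

**Theorem 5 (limits).**

*(a) Equivalence of one-tape transducers of unrestricted ambiguity is undecidable over the group $(\mathbb Z/2\wr\mathbb Z)^2$, which has decidable word problem.*

*(b) There is a finitely generated monoid with decidable word problem over which equivalence of deterministic one-tape transducers is undecidable.*

The rank argument also applies to inputs other than tuples of words. A group is **right-orderable** if it has a total order that is invariant under right multiplication. The result below is proved in [17] for orders invariant on both sides.

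**Theorem 6 (one-sided orders).** *Let $M$ be a submonoid of a right-orderable group, generated by a finite set $\Sigma$. Suppose a homomorphism $|\cdot|:M\to\mathbb N$ sends each generator to $1$. Consider two complex-weighted automata with transitions labelled in $\Sigma$ and with $n$ states in total. If they give the same weight to every $t\in M$ with $|t|<n$, they give the same weight to every $t\in M$.*

Appendix A proves Theorem 3, Corollary 4 and Theorem 6. Appendix B proves Theorem 5.

## 7 Related work

Bird [6] and Valiant [24] decided equivalence of deterministic two-tape automata, and Friedman and Greibach gave a polynomial-time algorithm [13]. For nondeterministic automata, equality of the accepted relations is undecidable [15]. This is why ambiguous transducers are compared with multiplicities here.

Harju and Karhumäki [17] solved the problem for any number of tapes. They embed the group ring of an ordered group in a division ring and apply Eilenberg's equality theorem [10] there. Outputs in an ordered group can be absorbed into that group, and outputs in a matrix group can be absorbed into the weights. Neither device is available for an arbitrary group. We keep their strategy of bounding the length of a counterexample by a dimension.

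Worrell [25] replaces division rings by matrix algebras and obtains randomized polynomial time for a fixed number of tapes. Arvind et al. make this deterministic, first in quasi-polynomial time [2] and then in polynomial time [3]. Our matrices $P_t$ resemble the substitutions in those works, in that the weight of a letter depends on its position. Where those algorithms apply, they are much faster than ours.

Zakharov [26] decides equivalence of one-tape functional transducers over semigroups that embed in a group with decidable word problem. Filiot, Gentilini and Raskin [12] treat functionality of one-tape automata with group weights. Such arguments follow two runs together and record the discrepancy between their outputs, which relies on the runs reading the input in the same order.

Another source of finite test sets is compactness for systems of equations. Examples are Ehrenfeucht's conjecture [1], its use for transducers [8], and the use of Hilbert's basis theorem for polynomial automata [5]. Compactness fails in general groups [4]. Theorem 3 shows that it holds uniformly for the systems that express equivalence of unambiguous multitape transducers.

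The ingredients of our proof have precedents. Lemma 7 below is the Hankel matrix argument for weighted automata [7], carried out with (R1)–(R4). Lemma 8 is the standard uncertainty inequality relating support and rank; see Meshulam [21] for finite groups. Linnell [19] used orders to rule out zero divisors in $\ell^2$, and Theorem 6 rests on his result. Passing to large finite boxes is the usual Følner method for estimating ranks, as in Elek [11]. Grabowski [14] obtained undecidability results from projections in the group rings of products of lamplighter groups, and Theorem 5(a) is an elementary use of that idea.

## 8 Conclusion

For deterministic finite-state programs with invertible statements, reading several streams in a data-dependent order adds no undecidability to the word problem. Equivalence is determined by inputs of linear length, whatever the statements mean.

The results compare the whole effect of a program on an arbitrary initial store. They do not cover a fixed initial store, an observation of only part of the store, or statements that destroy information. Theorem 5(b) rules out a general result for the last of these. We have not settled the natural special case of multitape programs with arbitrary polynomial assignments.

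Our procedure examines exponentially many inputs. We do not know whether polynomially many calls to the word problem suffice when the number of tapes is fixed.

## A Test set theorem

We first prove the two lemmas of Section 5, and then two lemmas about rank.

**Proof of Lemma 1.** (a) It suffices to treat one letter. Let $v<v'$. If their head positions differ, both position vectors are translated by the same vector, which preserves their lexicographic order. If their head positions coincide, both checksums increase by the same amount.

(b) Fix $v=(h_1,\dots,h_k,z)$. We recover an input $t=(t_1,\dots,t_k)$ of length $\ell$ from $v\cdot t$. The change in coordinate $i$ is $|t_i|$. Write $t_i=x_{i,0}x_{i,1}\cdots$. The change in the checksum is

$$\sum_{i=1}^k\ \sum_{j<|t_i|} w\big(x_{i,j},\,(h_i+j)\bmod L\big).$$

The arguments of $w$ are pairwise distinct, because the alphabets are disjoint and $|t_i|\le L$. So this is a sum of distinct powers of two, and it determines the set of arguments. The letter $x_{i,j}$ is the unique letter of $\Sigma_i$ paired with the residue of $h_i+j$.

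(c) Each of the $\ell$ letters adds between $0$ and $\max w$ to each coordinate. ∎

**Proof of Lemma 2.** Let $F=\sum_{t\in S}d_tP_t$ and $\Omega_0=\{0,\dots,N-K-1\}^{k+1}$. For $v\in\Omega_0$ and $t\in S$, the point $v\cdot t$ lies in $\Omega$, by Lemma 1(c). For fixed $v$ these points are distinct, by Lemma 1(b). So row $v$ of $F$ has entry $d_t$ in column $v\cdot t$, for each $t\in S$, and is zero elsewhere.

For $v\in\Omega_0$, put $\mu(v)=\min_{t\in S}v\cdot t$. This map is strictly increasing. Indeed, if $v<v'$ and $\mu(v')=v'\cdot t$, then Lemma 1(a) gives

$$\mu(v)\le v\cdot t<v'\cdot t=\mu(v').$$

Consider the square submatrix of $F$ with rows $\Omega_0$ and columns $\mu(\Omega_0)$, both in increasing order. If $v<v'$, then $F[v',\mu(v)]=0$, because row $v'$ vanishes to the left of column $\mu(v')$. Thus the submatrix is triangular. It has $(N-K)^{k+1}$ diagonal entries, each equal to some $d_t$. The bound follows from (R4). ∎

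**Lemma 7 (cutting runs).** *Let $X,T,Y$ be matrices over $\mathbb C[G]$ of sizes $r\times s$, $s\times s$ and $s\times r$. If $XT^jY=0$ for $0\le j<\ell$, then*

$$(\ell+1)\operatorname{rk}(XT^\ell Y)\le s .$$

*Proof.* Form the block matrix

$$H=\begin{pmatrix}X\\XT\\ \vdots\\XT^\ell\end{pmatrix}\begin{pmatrix}T^\ell Y&T^{\ell-1}Y&\cdots&Y\end{pmatrix}.$$

The first factor has $s$ columns, so $\operatorname{rk}H\le s$. For $0\le i,j\le\ell$, block $(i,j)$ of $H$ is $XT^{\ell+i-j}Y$. It is zero when $i<j$, and it is $XT^\ell Y$ when $i=j$. Now apply (R4). ∎

**Lemma 8 (small support).**

*(a) If $c\in\mathbb C[G]$ is nonzero and its support has at most $m$ elements, then $\operatorname{rk}c\ge1/m$.*

*(b) If $c=\pm g$, or if $c=g-h$ where $gh^{-1}$ has infinite order, then $\operatorname{rk}c=1$.*

*Proof.* Let $\Pi$ be the projection onto the closure of $c\,\ell^2(G)$.

(a) Since $\Pi$ commutes with right translations, for every $g$ we have

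$$\|\Pi\delta_g\|^2=\|\Pi\delta_1\|^2=\operatorname{rk}c .$$

The vector $c=c\,\delta_1$ is fixed by $\Pi$. By the Cauchy–Schwarz inequality,

$$|c(g)|^2=|\langle \Pi c,\delta_g\rangle|^2=|\langle c,\Pi\delta_g\rangle|^2\le\|c\|^2\operatorname{rk}c .$$

Summing over the support gives $\|c\|^2\le m\,\|c\|^2\operatorname{rk}c$.

(b) It suffices to show that the image of $c$ is dense, for then $\Pi$ is the identity. This is clear for $\pm g$. A vector $\xi$ orthogonal to the image of $g-h$ satisfies $g^{-1}\xi=h^{-1}\xi$, that is, $\xi=gh^{-1}\xi$. So $\xi$ is constant on each right coset of the infinite cyclic group generated by $gh^{-1}$. Being square summable, it is zero. ∎

**Proof of Theorem 3.** Suppose $A$ and $B$ are not equivalent. Let $\ell$ be the least length of an input with $c_t\ne0$. Put

$$S=\{t : |t|=\ell,\ c_t\ne0\},\qquad \gamma=\min_{t\in S}\operatorname{rk}c_t .$$

Take the action of Section 5 for this $\ell$, and any multiple $N>K$ of $L$. With $I$ the $\Omega\times\Omega$ identity matrix, define the Kronecker products

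$$X=\alpha\otimes I,\qquad T=\sum_{x\in\Sigma}T_x\otimes P_x,\qquad Y=\beta\otimes I .$$

The square matrix $T$ has $nN^{k+1}$ rows.

The entries of $P_x$ are scalars, so they commute with $\mathbb C[G]$, and these Kronecker products multiply factor by factor. Moreover $P_{x_1}\cdots P_{x_j}=P_t$ whenever $x_1\cdots x_j=t$ in $M$. Hence (2) gives, for every $j$,

$$XT^jY=\sum_{x_1,\dots,x_j\in\Sigma}(\alpha T_{x_1}\cdots T_{x_j}\beta)\,P_{x_1}\cdots P_{x_j}=\sum_{|t|=j}c_tP_t .$$

This matrix is zero for $j<\ell$. For $j=\ell$, Lemma 2 bounds its rank from below. Lemma 7 therefore yields

$$(\ell+1)\,\gamma\,(N-K)^{k+1}\ \le\ nN^{k+1}.$$

None of $\ell,\gamma,K$ depends on $N$. Letting $N$ tend to infinity through multiples of $L$, we obtain

$$(\ell+1)\,\gamma\le n. \tag{3}$$

Each $c_t$ is a signed sum of at most $a+b$ group elements. So $\gamma\ge1/(a+b)$ by Lemma 8(a), and (3) gives $\ell<(a+b)n$.

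If $a=b=1$, each nonzero $c_t$ is $\pm g$ or $g-h$ with $g\ne h$. If also $G$ is torsion-free, then $\gamma=1$ by Lemma 8(b), and (3) gives $\ell<n$. ∎

**Proof of Corollary 4.** If $G$ is a monoid, apply Theorem 3 in a group that contains it. Agreement on an input means the same in both.

For (a) and (b), enumerate the inputs of length less than $(a+b)n$. For each, list the runs of both transducers and compare the two multisets of outputs, using the word problem of $G$.

Conversely, given a word $u$, consider the deterministic transducer with one state, entry label $u$, exit label $1$ and no transitions. The transducers for $u$ and $v$ are equivalent exactly when $u=v$ in $G$.

For (c), guess an input of length less than $2n$ and simulate both transducers on it. They disagree if exactly one has a run, or if both have runs and the outputs differ in $G$. The output words have polynomial length, so by hypothesis the last condition has a polynomial certificate. ∎

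**Proof of Theorem 6.** Let $\Gamma$ be the ambient group. We use Linnell's theorem [19]: if $\Gamma$ is right-orderable, $0\ne c\in\mathbb C[\Gamma]$ and $0\ne\xi\in\ell^2(\Gamma)$, then $c\,\xi\ne0$. Applied to the adjoint of $c$, it shows that every nonzero $c$ has dense image, and hence rank $1$.

Define $\alpha$, $T_x$ and $\beta$ as in Section 4, now with complex entries. Put $T=\sum_{x\in\Sigma}T_x\,x$, an $n\times n$ matrix over $\mathbb C[\Gamma]$. Every factorization of $t$ into generators has $|t|$ factors, so

$$\alpha T^j\beta=\sum_{|t|=j}c_t\,t ,$$

where $c_t\in\mathbb C$ is the difference of the two weights of $t$. If $\ell$ is the least $j$ for which this element is nonzero, Lemma 7 gives $\ell+1\le n$. ∎

## B Undecidability theorem

**Proof of Theorem 5(a).** For $i=1,2$, let $s_i$ and $\tau_i$ be the lamp and shift generators of the $i$th factor of $G=(\mathbb Z/2\wr\mathbb Z)^2$. The elements $s_{i,p}=\tau_i^{\,p}s_i\tau_i^{-p}$, for $i\in\{1,2\}$ and $p\in\mathbb Z$, form a basis of an elementary abelian 2-group $E$. Every element of $G$ has a unique, computable normal form $e\,\tau_1^{p_1}\tau_2^{p_2}$ with $e\in E$. This decides the word problem.

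We reduce from the halting problem for two-counter machines started with both counters zero [22]. The alphabet consists of the instructions $\mathsf{inc}_i$, $\mathsf{dec}_i$ and $\mathsf{zero}_i$. Call a word **legal** if, executed from zero counters, it never decrements a zero counter and never applies $\mathsf{zero}_i$ when counter $i$ is nonzero. The words that label control paths from start to halt form a regular language $R$. The machine halts exactly when $R$ contains a legal word.

Put $\theta=(1-s_1)(1-s_2)$, and define a multiplicative map $\pi$ from words to $\mathbb C[G]$ by

$$\pi(\mathsf{inc}_i)=\tau_i(1+s_i),\qquad \pi(\mathsf{dec}_i)=(1+s_i)\tau_i^{-1},\qquad \pi(\mathsf{zero}_i)=1-s_i .$$

Claim: $\theta\,\pi(u)\ne0$ if and only if $u$ is legal.

To prove the claim, move all the shifts in $\theta\,\pi(u)$ to the right. What remains on the left is a product in the commutative ring $\mathbb C[E]$. It has the factors $1-s_{1,0}$ and $1-s_{2,0}$, and one further factor for each instruction. If counter $i$ has integer value $p$ before the instruction, that factor is

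- $1+s_{i,p+1}$ for $\mathsf{inc}_i$,
- $1+s_{i,p}$ for $\mathsf{dec}_i$,
- $1-s_{i,p}$ for $\mathsf{zero}_i$.

If $u$ is legal, minus signs occur only at position $0$, and plus signs only at positive positions. Take the character of $E$ that sends $s_{1,0}$ and $s_{2,0}$ to $-1$ and the other basis elements to $1$. It sends every factor to $2$, so the product is nonzero.

If $u$ is illegal, consider its first illegal instruction. A decrement at value $0$ contributes $1+s_{i,0}$, which annihilates the initial factor $1-s_{i,0}$. A zero test at value $p>0$ contributes $1-s_{i,p}$, which annihilates the factor $1+s_{i,p}$ from the increment that first reached $p$. This proves the claim.

Now take a deterministic automaton for $R$. Build transducers $A_+$ and $A_-$ whose states pair a state of this automaton with a sign. An entry selects one of the four signed terms of $\theta$. A transition on $x$ selects one of the two signed terms of $\pi(x)$. In both cases the group element is output and the sign is accumulated in the state. The exits have label $1$ and sit at the accepting states, with sign $+$ in $A_+$ and sign $-$ in $A_-$.

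The difference of $A_+$ and $A_-$ at $u$ is $\theta\,\pi(u)$ if $u\in R$, and $0$ otherwise. By the claim, they are equivalent exactly when the machine does not halt. ∎

**Proof of Theorem 5(b).** Take the monoid with generators $z,u,v,h,h'$ and relations

$$z\,u^e v^i\,h \;=\; z\,u^e v^i\,h'$$

for all $e,i$ such that Turing machine $e$ has not halted within $i$ steps on empty input. The relations form a decidable set and preserve length. So the equivalence class of a word is finite and computable, and the word problem is decidable.

For each $e$, there are one-state deterministic transducers that map $x^i$ to $zu^ev^ih$ and to $zu^ev^ih'$, respectively. If machine $e$ never halts, they are equivalent.

Suppose it halts within $i$ steps. Each side of a relation starts with $z$ and ends with $h$ or $h'$. So a side that occurs as a factor of $zu^ev^ih$ must be the whole word, and there is no such relation. Hence $zu^ev^ih$ equals no other word, and the transducers disagree on $x^i$. ∎
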